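\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Lemma}
\newtheorem{assum}{Assumption}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal{K}}

\title{\bf A short proof of asymptotic normality in a censored single-index
model for conditional densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouaziz and Lopez (2010) estimate the index of a single-index conditional density
under random censoring by maximizing a kernel pseudolikelihood with Kaplan-Meier
weights. Their main theorem is an i.i.d.\ representation of the estimator, with
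estimated trimming and with data-driven bandwidth and truncation. We give a short
proof of this representation, using no martingale argument, no expansion of
Kaplan-Meier integrals and no H\"older Donsker class. The statement has to be
repaired first. An example satisfying all its assumptions shows that it is false
as printed, because a boundary effect of the kernel estimator inflates the limiting
variance. We normalize the kernel estimator over the truncation set, centre the
criterion when the bandwidth varies with the parameter, and make the regularity
conditions explicit. The announced limit law then holds over the whole announced
range of bandwidths.
\end{abstract}

\section{Introduction}

In a single-index model for a conditional density, the law of a response $Y$ given
covariates $X$ depends only on one linear combination $\theta_0'X$. Without
censoring, \citet{DHH} estimate $\theta_0$ by maximizing a likelihood in which the
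density is replaced by a kernel estimator. \citet{BL}, hereafter BL, extend this
method to a right-censored response. They use the weights of \citet{Stute93} and the
two-step trimming of \citet{DHP}, and they restrict the response to a set $A_\tau$
chosen from the data. Their main result, Theorem~3, says that the estimator is
asymptotically equivalent to the one computed from the true family of densities.
(Our numbering and statements refer to the arXiv version of BL.) A different
likelihood estimator for this model is studied by \citet{SC}, and censored
single-index mean regression by \citet{Lopez09} and \citet{LPV}. We know of no later
proof of the theorem of BL.

The argument of BL compares the criterion term by term with a parametric one. It
relies on a uniform i.i.d.\ expansion of Kaplan-Meier integrals, a martingale
representation of the gradient of the kernel estimator, Lenglart's inequality, and a
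proof that this gradient belongs to a H\"older Donsker class. We replace all this by
three observations.
\begin{itemize}
\item Up to a factor linear in $X$, the error in the estimated score is a function of
\emph{two} real variables. In the plane, Lipschitz functions miss the Donsker bound
only by a logarithmic factor. The estimate of second derivatives that is needed
anyway for the Hessian therefore controls the empirical process term too.
\item If the estimated density integrates to one, the mean of the estimated score is
given by an exact one-line identity.
\item The true score is centred given $(\theta_0'X,Y)$. The Kaplan-Meier weights can
then be replaced by the true weights through a conditional variance computation.
\end{itemize}
The ingredients are classical. The dyadic argument behind the first observation goes
back to \citet{Dudley}. Splitting an estimated score into an empirical process term
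and a drift is standard since \citet{Andrews} and \citet{Newey}. The double centring
of the score is exploited in dimension reduction by \citet{MaZhu}, and efficient
scores for censored responses are studied by \citet{ZML}. Besides the central limit
theorem, we borrow only the $n^{1/2}$-consistency of the Kaplan-Meier estimator on a
fixed interval and one moment inequality for classes with polynomial covering
numbers.

We do not prove Theorem 3 of BL word for word, because in that form it is false. Our
statement differs from it in four respects.
\begin{enumerate}
\item \emph{Boundary.} BL truncate the response before smoothing it, so their density
estimator is inconsistent at the ends of $A_\tau$. Proposition \ref{counter} shows
that this changes the limit law of the index estimator. We smooth first and then
normalize over $A_\tau$. Only observations within half a bandwidth of the boundary of
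$A_\tau$ are treated differently.
\item \emph{Sign.} The minus sign in their representation is a misprint, as their own
Lemma~2 shows.
\item \emph{Bandwidths depending on $\theta$.} The term $\tilde L_n^\tau(\theta_0)$ in
their Main Lemma depends on the bandwidth, so it is not constant when the bandwidth
varies with $\theta$. We remove it by centring the criterion. For a data-driven
bandwidth that does not vary with $\theta$, this changes nothing. For one that does,
we make no claim about the uncentred criterion.
\item \emph{Regularity.} Their proof divides by the densities and uses biases of order
$h^4$, which their Assumptions 3, 6 and 7 do not justify. We replace these three
assumptions by Assumption \ref{smooth}, which is stronger on the trimmed region. We
also write out the conditions on the tuning parameters that they leave implicit.
\end{enumerate}
The model, the censoring mechanism, the kernels, the range of bandwidths, the
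indicator trimming, the influence function and the limiting covariance are those of
BL. We need no rate for the preliminary estimator, and we drop their condition on the
number of candidate bandwidths.

Section \ref{sec:model} describes the model and the estimator. Section \ref{sec:asym}
states the theorem and deduces it from a Main Lemma. Section \ref{sec:example}
presents the counterexample, and Section \ref{sec:main} proves the Main Lemma. Three
technical lemmas, and the computations for the counterexample, are in Section
\ref{sec:app}.

\section{Censored regression model and estimation procedure}\label{sec:model}

\subsection{Notations and general setting}

The data are $n$ independent copies $(Z_i,\delta_i,X_i)$ of $(Z,\delta,X)$, where
$Z=Y\wedge C$, $\delta=\ind_{Y\le C}$, and $X$ lies in a compact set
$\mathcal X\subset\R^d$. Let $F$ be the law of $(X,Y)$, and let $G$ and $H$ be the
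distribution functions of $C$ and $Z$. The model is that $Y$ has a conditional density
given $X$ which depends on $X$ only through $U=\theta_0'X$.

The parameter set $\Theta$ is a compact subset of the hyperplane where the first
coordinate equals one, and $\theta_0$ is in its relative interior. Derivatives in
$\theta$, and the difference $\theta-\theta_0$, refer to the last $d-1$ coordinates.
We write $\bar x=(x_2,\dots,x_d)'$. The derivative of
$\theta\mapsto\phi_\theta(\theta'x,y)$ is denoted by
$\nabla\phi=\partial_\theta\phi+\bar x\,\partial_u\phi$.

\begin{assum}\label{cens}
$Y$ and $C$ are independent, $\PP(Y=C)=0$, and $\PP(Y\le C\mid X,Y)=\PP(Y\le C\mid Y)$.
\end{assum}

Fix $\tau_1<\tau_0<\tau_2$ with $H(\tau_2)<1$. The truncation bound $\tau$ ranges over a
compact interval $\mathcal T$ with right end $\tau_0$. The truncation sets
$A_\tau\subset[\tau_1,\tau]$ are compact and increasing in $\tau$, and their Lebesgue
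measure $|A_\tau|$ is positive and continuous on $\mathcal T$. The main example is
$A_\tau=[\tau_1,\tau]$. Let $q_\theta(u)$ be the density of $\theta'X$, and
$g_\theta(u,y)$ that of $(\theta'X,Y)$. The density of $Y$ given $\theta'X=u$ and
$Y\in A_\tau$ is
\[
f^\tau_\theta(u,y)=\frac{g_\theta(u,y)}{p^\tau_\theta(u)},\qquad
p^\tau_\theta(u)=\int_{A_\tau}g_\theta(u,y)\,dy .
\]

\subsection{Estimation procedure}

Let $\hat G$ be the Kaplan-Meier estimator of $G$, and put
\[
W_{in}=\frac1{n\{1-\hat G(Z_i-)\}},\qquad W_i^*=\frac1{n\{1-G(Z_i-)\}}.
\]
Let $\hat F$ and $\tilde F$ be the measures with masses $\delta_iW_{in}$ and
$\delta_iW_i^*$ at the points $(X_i,Z_i)$. Then $\hat F$ is the estimator of
\citet{Stute93}, of total mass at most one; see \citet{SD}. We set $\nu=\hat F-F$.

\begin{assum}\label{kernel}
The kernel $K$ is supported in $[-1/2,1/2]$ and twice differentiable, and $K,K',K''$
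have bounded variation. Moreover $\int K=1$ and $\int t^jK(t)\,dt=0$ for $j=1,2,3$. The
bandwidths belong to $\mathcal H_n\subset[an^{-\alpha},bn^{-\alpha}]$, where $0<a\le b$
and $1/8<\alpha<1/6$.
\end{assum}

With $K_h=h^{-1}K(\cdot/h)$ and $\KK_h(u,y)=K_h(u)K_h(y)$, define
\begin{equation}\label{fhat}
\hat g^h_\theta(u,y)=\int\KK_h(u-\theta'z,y-t)\,d\hat F(z,t),\qquad
\hat p^{h,\tau}_\theta=\int_{A_\tau}\hat g^h_\theta\,dy,\qquad
\hat f^{h,\tau}_\theta=\frac{\hat g^h_\theta}{\hat p^{h,\tau}_\theta}.
\end{equation}
The estimator printed in BL is instead
\begin{equation}\label{fBL}
\hat f^\circ_\theta(u,y)=\frac{\hat g^\circ_\theta(u,y)}{\hat p^\circ_\theta(u)}
=\frac{\int\KK_h(u-\theta'z,y-t)\ind_{A_\tau}(t)\,d\hat F(z,t)}
{\int K_h(u-\theta'z)\ind_{A_\tau}(t)\,d\hat F(z,t)} .
\end{equation}
For a trimming function $J$, the pseudolikelihood is
\[
L_n^\tau(\theta,h,J)=\int J(x)\ind_{A_\tau}(y)\log\hat f^{h,\tau}_\theta(\theta'x,y)\,d\hat F(x,y),
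\]
with the value $-\infty$ where it is undefined. Its population version
$L^\tau(\theta,J)$ has $f^\tau_\theta$ and $F$ in place of $\hat f^{h,\tau}_\theta$ and
$\hat F$.

\subsection{The trimming function}

Let $J_B=\ind_B$ for a known compact set $B\subset\mathcal X$, and let
$h_0\in\mathcal H_n$. The preliminary estimator $\theta_n$ maximizes
$L_n^\tau(\cdot,h_0,J_B)$ over $\Theta$, for an arbitrary, possibly random,
$\tau\in\mathcal T$. For a fixed $c>0$, the ideal and the estimated trimming functions
are
\[
J_0(x)=\ind_{q_{\theta_0}(\theta_0'x)>c},\qquad
\hat J_0(x)=\ind_{\hat q(\theta_n'x)>c},\qquad
\hat q(u)=\frac1n\sum_{i=1}^nK_{h_0}(u-\theta_n'X_i).
\]

\subsection{Adaptive choice of the bandwidth and of $\tau$}

As in BL, $\hat\tau$ minimizes a criterion $\hat E^2$ that converges in probability,
uniformly on $\mathcal T$, to a function $E^2$. They take for $E^2$ the asymptotic mean
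squared error, which must be scaled by $n$. The final search is over shrinking,
possibly random, neighbourhoods $\Theta_n$, such as balls around $\theta_n$ whose radius
tends to zero slowly enough.

\begin{assum}\label{tuning}
$E^2$ is continuous and has a unique minimizer $\tau^*$. Moreover
$\sup_{\theta\in\Theta_n}|\theta-\theta_0|=o_P(1)$ and, for each $M$, the set $\Theta_n$
contains the ball of radius $Mn^{-1/2}$ around $\theta_0$ with probability tending to
one.
\end{assum}

Thus $\hat\tau\to\tau^*$ in probability, and nothing else about $\hat\tau$ is used. Let
$\hat h(\theta)\in\mathcal H_n$ be \emph{any} data-driven bandwidth, for instance the
cross-validated one of BL. Put
\[
L_n(\theta,h)=L_n^{\hat\tau}(\theta,h,\hat J_0),\qquad
\Gamma_n(\theta,h)=L_n(\theta,h)-\sup_{\vartheta\in\Theta_n}L_n(\vartheta,h).
\]
The estimator $\hat\theta$ is any point of $\Theta_n$ that maximizes
$\Gamma_n(\theta,\hat h(\theta))$ up to $o_P(n^{-1})$. If $\hat h$ does not vary with
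$\theta$, this simply means maximizing $L_n(\cdot,\hat h)$.

\section{Asymptotic results}\label{sec:asym}

\subsection{Consistency}

\begin{assum}\label{ident}
$L^\tau(\theta,J_B)<L^\tau(\theta_0,J_B)$ for all $\theta\ne\theta_0$ and $\tau\in\mathcal T$.
\end{assum}

\begin{assum}\label{smooth}
Let $I_0=\{u:q_{\theta_0}(u)\ge c\}$.
\begin{itemize}
\item[(i)] $q_\theta(u)$ and $g_\theta(u,y)$ are jointly continuous for $\theta\in\Theta$,
$u\in\R$ and $y$ near $A_{\tau_0}$, and $g_\theta(\theta'x,y)>0$ on
$\Theta\times B\times A_{\tau_0}$.
\item[(ii)] Near $\{\theta_0\}\times I_0\times A_{\tau_0}$, the function $g$ is positive and
of class $\mathcal C^4$, and $q$ is of class $\mathcal C^1$. The derivative of
$q_{\theta_0}$ does not vanish at the points where $q_{\theta_0}=c$.
\end{itemize}
\end{assum}

By Sard's theorem, the last condition holds for almost every $c$ if $q_{\theta_0}$ is
$\mathcal C^1$ where it is positive. It implies that $q_{\theta_0}=c$ has a finite number
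$N_0$ of solutions.

Choose finite unions of compact intervals $I$ and $A\subset(-\infty,\tau_2)$, with $I_0$
in the interior of $I$ and $A_{\tau_0}\subset A$, and put $D=I\times A$. Choose also a
closed ball $\Theta_0$ around $\theta_0$. We take these sets so small that the
smoothness and positivity in (ii) hold near $\Theta_0\times D$, and that
$|\theta'x-\theta_0'x|\le\frac12\operatorname{dist}(I_0,\R\setminus I)$ on
$\Theta_0\times\mathcal X$. Let $\mathcal J$ be the class of functions
$\ind_{\vartheta'x\in S}$, with $S$ a union of at most $N_0$ intervals, that vanish at
$x\in\mathcal X$ unless $\theta'x\in I$ for all $\theta\in\Theta_0$. It contains $J_0$.

\begin{proposition}\label{consist}
Under Assumptions \ref{cens} to \ref{smooth}, $\theta_n\to\theta_0$ in probability,
$\PP(\hat J_0\in\mathcal J)\to1$, and $\int|\hat J_0-J_0|\,dF=o_P(1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{rates}(b) and Assumption \ref{smooth}(i),
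$\log\hat f^{h_0,\tau}_\theta(\theta'x,y)-\log f^\tau_\theta(\theta'x,y)\to0$ in probability,
uniformly on $\Theta\times\mathcal T\times B\times A_{\tau_0}$. The second function is
continuous on this compact set, so as $(\theta,\tau)$ varies it has finite $\eps$-nets
in the supremum norm. Lemma \ref{km}(a), applied to these nets multiplied by
$J_B\ind_{A_\tau}$, gives $L_n^\tau(\theta,h_0,J_B)\to L^\tau(\theta,J_B)$ in probability,
uniformly in $(\theta,\tau)$. The limit is continuous on $\Theta\times\mathcal T$, so
Assumption \ref{ident} yields $\theta_n\to\theta_0$.

By Lemma \ref{rates}(b) again, $\hat q\to q_{\theta_0}$ uniformly on $\R$, with uniform
convergence of the derivatives on $I$. The zeros of $q_{\theta_0}-c$ are simple. Hence,
with probability tending to one, $\hat q-c$ has exactly one zero near each of them and
no other, and these zeros converge. The last two claims follow, because
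$\theta_n'x-\theta_0'x\to0$ uniformly on $\mathcal X$ and $U$ has a density.
\end{proof}

\subsection{Asymptotic normality}

Let $s^\tau(x,y)=\nabla\log f^\tau_{\theta_0}(\theta_0'x,y)$ be the score and
$w_\tau=J_0\ind_{A_\tau}s^\tau$. Define
\[
V_\tau=E[w_\tau w_\tau'],\qquad
\Delta_\tau=E\Big[\frac{w_\tau w_\tau'}{1-G(Y-)}\Big],\qquad
W_{n,\tau}=\frac1{\sqrt n}\sum_{i=1}^n\frac{\delta_i\,w_\tau(X_i,Z_i)}{1-G(Z_i-)},
\]
where $w_\tau=w_\tau(X,Y)$ under the expectations. These are the quantities of BL, whose
$f_1\ind_{A_\tau}$ is our $w_\tau$. Their summand contains in addition a martingale
integral, with integrand $E[w_\tau\ind_{Y>y}]/\{1-H(y)\}$, but this integrand is zero by
Lemma \ref{score}.

\begin{theorem}\label{thm}
Under Assumptions \ref{cens} to \ref{smooth}, if $V_{\tau^*}$ is invertible, then
\[
\hat\theta-\theta_0=n^{-1/2}V_{\tau^*}^{-1}W_{n,\tau^*}+o_P(n^{-1/2}).
\]
Consequently $n^{1/2}(\hat\theta-\theta_0)\Longrightarrow\mathcal N(0,\Sigma_{\tau^*})$, with
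$\Sigma_{\tau^*}=V_{\tau^*}^{-1}\Delta_{\tau^*}V_{\tau^*}^{-1}$.
\end{theorem}

It is enough to know the gradient of the criterion at $\theta_0$ and its Hessian near
$\theta_0$.

\begin{main}
Under Assumptions \ref{cens} to \ref{smooth}, for any $r_n\to0$ and uniformly in
$h\in\mathcal H_n$,
\begin{align}
\sup_{|\theta-\theta_0|\le r_n}|\nabla^2L_n(\theta,h)+V_{\tau^*}|&=o_P(1),\label{hess}\\
\nabla L_n(\theta_0,h)&=n^{-1/2}W_{n,\tau^*}+o_P(n^{-1/2}).\label{grad}
\end{align}
\end{main}

\begin{proof}[Proof of Theorem \ref{thm}]
This is the usual argument for a quadratic criterion, as in \citet{Sherman}. Since
$E[\delta\mid X,Y]=1-G(Y-)$ and $Ew_{\tau^*}=0$, the central limit theorem gives
$W_{n,\tau^*}\Longrightarrow\mathcal N(0,\Delta_{\tau^*})$. Put $\eta=\theta-\theta_0$,
$\eta_n=n^{-1/2}V_{\tau^*}^{-1}W_{n,\tau^*}=O_P(n^{-1/2})$, and
$|\eta|_V^2=\eta'V_{\tau^*}\eta$. By the Main Lemma and Taylor's formula, uniformly on
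$\Theta_n\times\mathcal H_n$,
\[
L_n(\theta,h)-L_n(\theta_0,h)=\tfrac12|\eta_n|_V^2-\tfrac12|\eta-\eta_n|_V^2
+o_P\big(n^{-1}+|\eta-\eta_n|^2\big).
\]
With probability tending to one $\theta_0+\eta_n\in\Theta_n$, so the supremum of the left
side over $\Theta_n$ is $\frac12|\eta_n|_V^2+o_P(n^{-1})$. Therefore
\[
\Gamma_n(\theta,\hat h(\theta))=-\tfrac12|\eta-\eta_n|_V^2+o_P\big(n^{-1}+|\eta-\eta_n|^2\big).
\]
Comparing the values at $\hat\theta$ and at $\theta_0+\eta_n$ gives
$|\hat\theta-\theta_0-\eta_n|^2=o_P(n^{-1})$.
\end{proof}

\section{Example: the effect of the boundary}\label{sec:example}

This section is not used in the proof of Theorem \ref{thm}. It shows that the theorem
fails with \eqref{fBL} in place of \eqref{fhat}, even without censoring and with a
single bandwidth and a single truncation set.

Take $d=2$, $\theta=(1,\beta)'$ with $|\beta|\le\beta_1$ small, and $\theta_0=(1,0)'$. In
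this example $X_1$ and $X_2$ denote the coordinates of $X$. They are independent, and
$X_2=\pm1$ with equal probabilities. The density $q$ of $X_1$ is smooth and compactly
supported, with $\{q>c\}=(-1,1)$, $\{q=c\}=\{-1,1\}$ and $q'(\pm1)\ne0$. Given $X$, the
response has density
\[
\tfrac13\{1+\varphi_1(X_1)\varphi_2(y)\},\qquad -1\le y\le2 .
\]
Here $\varphi_1$ and $\varphi_2$ are smooth, nonzero, bounded by $1/2$, and supported in
$[-1/4,1/4]$ and $[1/4,3/4]$ respectively, with $\int\varphi_2=0$. Let $C=3$,
$\mathcal T=\{1\}$, $A=A_1=[0,1]$, $B=[-1/2,1/2]\times\{-1,1\}$ and $h=h_0=n^{-1/7}$. The
kernel is proportional to $(3-44t^2)(1-4t^2)^3$ on $[-1/2,1/2]$.

Dropping the index $\tau$, we have
$f_\theta(u,y)=1+\varphi_2(y)E[\varphi_1(X_1)\mid\theta'X=u]$. This function is smooth, at
least $3/4$, and equal to one for $|u|>1/4+\beta_1$. The score is
$s=x_2\varphi_1'\varphi_2/(1+\varphi_1\varphi_2)$, so $V=\Delta=Es^2>0$. At $\theta_0$, the
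function $L(\cdot,J_B)$ has derivative $0$ and second derivative $-V$. Hence, for
$\beta_1$ small,
\begin{equation}\label{quad}
L(\theta_0,J_B)-L(\theta,J_B)\ge V\beta^2/4 .
\end{equation}
Thus Assumptions 1 to 7 of BL hold, and so do ours for any admissible $\Theta_n$. Their
theorem predicts the limiting variance $V^{-1}$.

\begin{proposition}\label{counter}
In this example, let $\hat\theta^\circ=(1,\hat\beta^\circ)'$ be computed with \eqref{fBL} in
both steps. Then
$n^{1/2}\hat\beta^\circ\Longrightarrow\mathcal N(0,V^{-1}+\gamma V^{-2})$ for a constant
$\gamma>0$.
\end{proposition}

The extra variance comes from the observations that lie within $h$ of both an end of
$A$ and a jump of $J_0$. Their number is of order $nh^2$, and each contributes a centred
term of order $(nh)^{-1}$ to the score, for a total of order $n^{-1/2}$. The proof is in
Section \ref{sec:counter}.

\section{Proof of Main Lemma}\label{sec:main}

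Put $\eps_n=n^{\alpha-1/2}(\log n)^{1/2}$. Since $1/8<\alpha<1/6$,
\begin{equation}\label{numer}
h^{-2}\eps_n(\log n)^{3/2}\to0,\qquad h^{-1}\eps_n^2=o(n^{-1/2}),\qquad h^4=o(n^{-1/2}).
\end{equation}
All bounds below are uniform in $h\in\mathcal H_n$. We work on the event, of probability
tending to one, where $\hat J_0\in\mathcal J$ and $\hat g$ is positive on
$\Theta_0\times D$. Omitted indices are $h$, $\hat\tau$ and $\theta_0$, and $u=\theta_0'x$.
Write
\[
j=\hat J_0\ind_{A_{\hat\tau}},\qquad \hat s=\nabla\log\hat f,\qquad w=js,\qquad
w_*=w_{\tau^*},\qquad v=w-w_* .
\]
The sets $A_\tau$ are nested, so $s^\tau$ is Lipschitz in the real parameter $|A_\tau|$ for
the supremum norm. Hence $j$ and the coordinates of $v$ lie in fixed Euclidean classes,
in the sense of Section \ref{sec:km}. By Proposition \ref{consist} and
$\hat\tau\to\tau^*$,
\begin{equation}\label{small}
\int|j-J_0\ind_{A_{\tau^*}}|\,dF+\int|v|\,dF=o_P(1).
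\end{equation}

\textbf{Step 1: the Hessian.} We have
$\nabla^2L_n(\theta,h)=\int j\,\nabla^2\log\hat f_\theta\,d\hat F$. By Lemma \ref{rates}(a) and
continuity in $(\theta,\tau)$, we may replace $\nabla^2\log\hat f_\theta$ by
$\nabla^2\log f^{\tau^*}_{\theta_0}$, with an error $o_P(1)$ uniform in
$|\theta-\theta_0|\le r_n$. Lemma \ref{km}(a) and \eqref{small} then replace $j\,d\hat F$ by
$J_0\ind_{A_{\tau^*}}dF$. The resulting integral is $-V_{\tau^*}$ by Lemma \ref{score}. This
proves \eqref{hess}.

\medskip
\textbf{Step 2: the estimated score.} Decompose
\begin{equation}\label{split}
\nabla L_n(\theta_0,h)=\int j\hat s\,d\hat F=\int w\,d\nu+\int j(\hat s-s)\,d\nu+\int j\hat s\,dF .
\end{equation}
We have $\hat s-s=\chi_0(u,y)+\bar x\chi_1(u,y)$, where $\chi_0=\partial_\theta\log(\hat f/f)$
and $\chi_1=\partial_u\log(\hat f/f)$. The set $D$ is a finite union of disjoint closed
rectangles. So, by Lemma \ref{rates}(a), $\chi_0$ and $\chi_1$ have supremum norms
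$O_P(h^{-1}\eps_n)$ and Lipschitz constants $O_P(h^{-2}\eps_n)$ on $D$. By Lemma
\ref{km}(c) and \eqref{numer}, the middle term of \eqref{split} is $o_P(n^{-1/2})$.

For the last term, fix $x$ with $\hat J_0(x)=1$ and integrate in $y$ over $A_{\hat\tau}$.
Both $f_\theta$ and $\hat f_\theta$ integrate to one for every $\theta$, so
$\int sf\,dy=\int\hat s\hat f\,dy=0$. This gives the identity
\[
\int\hat sf\,dy=\int(\hat s-s)(f-\hat f)\,dy-\int s\hat f\,dy .
\]
The first integral on the right is $O_P(h^{-1}\eps_n^2)$. Since $\int sg\,dy=0$, the second
equals
\[
\frac1{\hat p}\int s(\hat g-g)\,dy=\int s\,\frac{\hat g-g}{g}\,f\,dy+O_P(\eps_n^2).
\]
Both bounds are uniform in $x$. Under $F$, the density of $Y$ given $X=x$ and
$Y\in A_{\hat\tau}$ is $f(u,\cdot)$. Integrating in $x$ and using \eqref{numer}, we obtain
\begin{equation}\label{linear}
\nabla L_n(\theta_0,h)=\int w\,d\nu-\int w\,\frac{\hat g-g}{g}\,dF+o_P(n^{-1/2}).
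\end{equation}

\textbf{Step 3: the estimated trimming and truncation.} By Lemma \ref{score}, $w_*$ is
orthogonal under $F$ to all bounded functions of $(u,y)$. So $\int w_*\,dF=0$, and $w$ may
be replaced by $v$ in the second integral of \eqref{linear}. For $\phi$ vanishing
unless $(u,y)\in D$, define
\[
T_h\phi(z,t)=\int\frac{\phi(x,y)}{g(u,y)}\,\KK_h(u-\theta_0'z,y-t)\,dF(x,y).
\]
By \eqref{bias} below and Fubini's theorem, \eqref{linear} becomes
\begin{equation}\label{linear2}
\nabla L_n(\theta_0,h)=\int w_*\,d\hat F+\int(v-T_hv)\,d\nu+o_P(n^{-1/2}).
\end{equation}
The factor $1/g$ cancels the density of $(U,Y)$. Hence, for a constant $M$,
\[
\|T_h\phi\|_\infty\le M\|\phi\|_\infty,\qquad
\|T_h\phi-T_{\tilde h}\phi\|_\infty\le\|\phi\|_\infty\|\KK_h-\KK_{\tilde h}\|_{L^1}
\le M\|\phi\|_\infty|\log(h/\tilde h)| .
\]
For a probability measure $Q$, we also have $\int|T_h\phi|\,dQ\le\int|\phi|\,dQ_h$, where
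\[
dQ_h(x,y)=\frac{\ind_D(u,y)}{g(u,y)}\Big\{\int|\KK_h(u-\theta_0'z,y-t)|\,dQ(z,t)\Big\}\,dF(x,y)
\]
has mass at most $\|K\|_{L^1}^2$. So $T_h$ maps $L^1(Q_h)$-nets to $L^1(Q)$-nets, as in
\citet[Lemma A.2]{GSV}. Since $\log h$ ranges over an interval of length $\log(b/a)$, the
functions $T_hv$ lie in a Euclidean class. For $Q=F$ we have $Q_h\le MF$, so
$\sup_h\int|T_hv|\,dF=o_P(1)$ by \eqref{small}. Lemma \ref{km}(b) now shows that the second
integral in \eqref{linear2} is $o_P(n^{-1/2})$.

\medskip
\textbf{Step 4: the Kaplan-Meier weights.} For any bounded function $\chi$, Assumption
\ref{cens} and Lemma \ref{score} give
\[
E[\delta w_*(X,Z)\chi(Z)]=E[w_*(X,Y)\chi(Y)\{1-G(Y-)\}]=0 .
\]
Thus $E[\delta w_*(X,Z)\mid Z,\delta]=0$. The weights depend only on
$(Z_i,\delta_i)_{i\le n}$. Conditionally on these variables,
\[
\int w_*\,d(\hat F-\tilde F)=\sum_{i=1}^n(W_{in}-W_i^*)\,\delta_iw_*(X_i,Z_i)
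\]
is therefore a sum of independent centred terms. By \eqref{weights} below, its
conditional variance is $O_P(n^{-2})$, so the sum is $O_P(n^{-1})$. Since
$\int w_*\,d\tilde F=n^{-1/2}W_{n,\tau^*}$, this proves \eqref{grad}. \qed

\section{Conclusion}

Once the kernel estimator is normalized over the truncation set, the representation
announced by BL follows from uniform rates for two derivatives, a bound for Lipschitz
functions in the plane, and the centring of the score. The estimation of $G$ leaves no
trace in the limit, so the covariance involves only inverse probability weighted
second moments. With the estimator \eqref{fBL}, the announced covariance can be too
small.

\section{Appendix}\label{sec:app}

\subsection{Kaplan-Meier integrals}\label{sec:km}

A class of functions, which may depend on $n$, is called \emph{Euclidean} if there is a
constant $M$, independent of $n$, with the following property. The functions are bounded
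by $M$ and, for every probability measure $Q$ and every $\eps\in(0,1)$, the class is
covered by $M\eps^{-M}$ balls of radius $\eps$ in $L^1(Q)$. The following classes are
Euclidean \citep{NP,PP}:
\begin{itemize}
\item the indicators of a VC class of sets, in particular $\mathcal J$ and
$\{\ind_{A_\tau}\}$;
\item the compositions of a function of bounded variation with real affine maps;
\item bounded families that are Lipschitz, for the supremum norm, in a bounded
finite-dimensional parameter;
\item sums, products and absolute values of Euclidean classes.
\end{itemize}
As in BL, suprema over these classes are taken to be measurable.

We use two published results. The first is Proposition 1 of \citet{EM}, combined with
symmetrization. Let $\xi_i$ be i.i.d., and let $\Phi$ be Euclidean with
$E\phi(\xi_1)^2\le M\sigma^2$ for all $\phi\in\Phi$, where $n^{-1/2}\log n\le\sigma\le1$.
Then, for $n$ large and a constant $M_1$ depending only on $M$,
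\begin{equation}\label{max}
E\sup_{\phi\in\Phi}\Big|\frac1n\sum_{i=1}^n\phi(\xi_i)-E\phi(\xi_1)\Big|
\le M_1\,\sigma\sqrt{\frac{\log(e/\sigma)}{n}} .
\end{equation}
The second is that $\sup_{t\le\tau_2}|\hat G(t)-G(t)|=O_P(n^{-1/2})$ when $H(\tau_2)<1$; see
\citet{Gill} or \citet[Section 3.9]{VW}. It implies
\begin{equation}\label{weights}
\max_{i:\,Z_i\le\tau_2}|W_{in}/W_i^*-1|=O_P(n^{-1/2}).
\end{equation}

\begin{lemma}\label{km}
Let $\Phi$ be a Euclidean class of functions of $(x,y)$ that vanish for $y>\tau_2$.
\begin{itemize}
\item[(a)] If $\int\phi^2dF\le M\sigma^2$ on $\Phi$, with $n^{-1/2}\log n\le\sigma\le1$, then
$\sup_\Phi|\int\phi\,d\nu|=O_P\big(\sigma\sqrt{\log(e/\sigma)/n}\big)$.
\item[(b)] If $\phi_n\in\Phi$ is random and $\int|\phi_n|\,dF=o_P(1)$, then
$\int\phi_n\,d\nu=o_P(n^{-1/2})$.
\item[(c)] If the functions of $\Phi$ vanish unless $(\theta_0'x,y)\in D$, then
\[
\sup_{\phi,\chi}\Big|\int\phi(x,y)\chi(\theta_0'x,y)\,d\nu\Big|=O_P\big(n^{-1/2}(\log n)^{3/2}\big),
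\]
where $\phi\in\Phi$ and $\chi$ ranges over the $1$-Lipschitz functions from $D$ to $[-1,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The integral $\int\phi\,d\tilde F$ is an average of i.i.d.\ terms with mean
$\int\phi\,dF$ and second moment at most $\int\phi^2dF/\{1-G(\tau_2)\}$. So \eqref{max}
bounds $\int\phi\,d(\tilde F-F)$. Applied to $|\phi|$, it also gives
$\sup_\Phi\int|\phi|\,d\tilde F=O_P(\sigma)$. By \eqref{weights},
$|\int\phi\,d(\hat F-\tilde F)|\le O_P(n^{-1/2})\int|\phi|\,d\tilde F$.

(b) Apply (a) to $\{\phi\in\Phi:\int|\phi|\,dF\le\sigma_n^2\}$, with $\sigma_n\to0$ slowly
enough.

(c) By \eqref{weights} we may replace $\nu$ by $\tilde F-F$. Enclose $D$ in a square, and
partition this square into $4^k$ dyadic cells for each $k\ge0$. On each cell that meets
$D$, let $\chi_k$ equal the value of $\chi$ at a fixed point of $D$ in that cell. Put
$\chi_{-1}=0$. On $D$, both $\chi-\chi_k$ and $\chi_k-\chi_{k-1}$ are $O(2^{-k})$, and the
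second is constant on the cells of level $k$. Let $N$ be the largest integer with
$2^{-N}\ge n^{-1/2}\log n$. The remainder $\chi-\chi_N$ contributes $O_P(n^{-1/2}\log n)$.
The contribution of $\chi_N$ is at most a constant times
\[
\sum_{k=0}^N2^{-k}\,4^k\sup_{\phi,R}\Big|\int\phi\,\ind_R(\theta_0'x,y)\,d(\tilde F-F)\Big|,
\]
where $R$ runs over the cells of level $k$. Since $g$ is bounded on $D$, \eqref{max}
applies with $\sigma=2^{-k}$. Each of the $O(\log n)$ terms thus has expectation
$O(\sqrt{\log n/n})$.
\end{proof}

\subsection{The gradient of $f$}

The formula in the next lemma is known; see Proposition 5 of BL, which follows
\citet{DS}. We include a proof.

\begin{lemma}\label{score}
Let $m(u)=E[\bar X\mid U=u]$. For $u=\theta_0'x\in I$ and $y\in A$,
\[
s^\tau(x,y)=\{\bar x-m(u)\}\,\partial_u\log f^\tau_{\theta_0}(u,y).
\]
Moreover $E[w_\tau\mid U,Y]=0$ and
$E[J_0\ind_{A_\tau}\nabla^2\log f^\tau_{\theta_0}]=-V_\tau$.
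\end{lemma}

\begin{proof}
In the model, $X$ and $Y$ are independent given $U$, so $E[\bar X\mid U,Y]=m(U)$. For a
test function $\phi$ supported near $D$, differentiate
$E\phi(\theta'X,Y)=\iint\phi g_\theta$ at $\theta_0$. This gives
$\iint\partial_u\phi\;mg=\iint\phi\,\partial_\theta g$, that is,
$\partial_\theta g=-\partial_u(mg)$ in the sense of distributions. As $g$ is smooth and
positive, $m$ has a $\mathcal C^1$ version, and $\nabla g=(\bar x-m)\partial_ug-g\,\partial_um$.
Integration over $A_\tau$ shows that $p^\tau$ satisfies the same equation. Subtracting the
two logarithmic derivatives gives the formula for $s^\tau$, and hence
$E[w_\tau\mid U,Y]=0$. The last identity follows by differentiating
$\int_{A_\tau}f^\tau_\theta(\theta'x,y)\,dy=1$ twice.
\end{proof}

\subsection{Convergence properties of $\hat f^{h,\tau}$}

Let $\|\cdot\|_k$ be the largest supremum norm on $\Theta_0\times D$ of the partial
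derivatives of order at most $k$ in $(\theta,u,y)$.

\begin{lemma}\label{rates}
The following hold uniformly in $h\in\mathcal H_n$ and $\tau\in\mathcal T$.
\begin{itemize}
\item[(a)] For $k=0,1,2$, the $\|\cdot\|_k$ norms of $\hat g-g$, $\hat p-p$, $\hat f-f$ and
$\log\hat f-\log f$ are $O_P(h^{-k}\eps_n)$. Moreover, on $\Theta_0\times D$,
\begin{equation}\label{bias}
\hat g_\theta(u,y)-g_\theta(u,y)=\int\KK_h(u-\theta'z,y-t)\,d\nu(z,t)+O(h^4).
\end{equation}
\item[(b)] In probability, $\hat g\to g$ uniformly on $\Theta\times\R\times A_{\tau_0}$, and
$n^{-1}\sum_iK_h(u-\theta'X_i)\to q_\theta(u)$ uniformly on $\Theta\times\R$. In the second
limit, the derivatives in $u$ converge uniformly on $\Theta_0\times I$.
\end{itemize}
\end{lemma}

\begin{proof}
The difference $\hat g-g$ is the integral in \eqref{bias} plus the bias
$\KK_h*g_\theta-g_\theta$. A derivative of order $k$ of the integral is
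$\pm h^{-2-k}\int\phi\,d\nu$, where $\phi(z,t)$ is a monomial in $z$ times
$K^{(i)}((u-\theta'z)/h)K^{(l)}((y-t)/h)$, with $i+l=k$. These functions form a Euclidean
class, and $\int\phi^2dF=O(h^2)$ because $g$ is bounded. Lemma \ref{km}(a), with
$\sigma=n^{-\alpha}$, gives the bound $O_P(h^{-k}\eps_n)$. By Taylor's formula and the
moment conditions on $K$, the derivatives of order $k$ of the bias are $O(h^{4-k})$, and
$h^4=o(\eps_n)$. This proves (a) for $\hat g$. The other bounds follow by integration in
$y$ and by the chain rule, since $h^{-2}\eps_n\to0$ and $g$ and $p$ are smooth and bounded
away from zero.

In (b), the stochastic part of $\hat g$ is bounded as above. For the ordinary average,
\eqref{max} with $\sigma=n^{-\alpha/2}$ bounds the stochastic part of the derivative of
order $k\le1$ by $O_P(h^{-1/2-k}\sqrt{\log n/n})=o_P(1)$. The biases tend to zero by
uniform continuity.
\end{proof}

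\subsection{Proof of Proposition \ref{counter}}\label{sec:counter}

Here $\hat F$ is the empirical measure, $p_\theta=q_\theta/3$, and we take
$\Theta_0=\Theta$ and $D=I\times[0,1]$.

\medskip
\textbf{Step 1: isolating the boundary term.} On $[0,1/2]$ the kernel is first positive
and then negative, with integral $1/2$. Hence $\kappa(t)=\int_{-\infty}^tK\ge1/2$ for
$t\ge0$, and $\kappa_h(y)=\int_0^1K_h(y-t)\,dt\ge1/2$ on $A$. Put
\[
\check g=\hat g^\circ/\kappa_h,\qquad \check p=\int_A\check g\,dy,\qquad
\check f=\check g/\check p,\qquad r=\log(\check p/\hat p^\circ),
\]
so that
\begin{equation}\label{three}
\log\hat f^\circ_\theta(u,y)=\log\check f_\theta(u,y)+r_\theta(u)+\log\kappa_h(y).
\end{equation}
Near the ends of $A$, $g_\theta(u,y)$ does not depend on $y$, and away from them
$\check g=\hat g$. Thus $E\check g=E\hat g$ on $D$. The derivative of order $k$ of
$1/\kappa_h$ is $O(h^{-k})$. So the proof of Lemma \ref{rates}(a) gives the same rates for
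$\check g$, $\check p$ and $\check f$. Next,
\[
e_\theta(u):=\check p_\theta(u)-\hat p^\circ_\theta(u)=\frac1n\sum_{i=1}^nK_h(u-\theta'X_i)\rho_h(Y_i),
\quad
\rho_h(y)=\ind_A(y)\Big\{\int_0^1\frac{K_h(t-y)}{\kappa_h(t)}\,dt-1\Big\}.
\]
For $y\in A$ and $h$ small, $\rho_h(y)=\rho(y/h)+\rho((1-y)/h)$, where
\[
\rho(y)=\int_0^\infty\frac{K(t-y)}{\kappa(t)}\,dt-1 .
\]
This function is continuous, it vanishes for $y\ge1$, and
\begin{equation}\label{log2}
\rho(0)=\log\kappa(\infty)-\log\kappa(0)-1=\log2-1\ne0 .
\end{equation}
By Fubini's theorem $\int\rho_h=0$, so $E[\rho_h(Y)\mid X]=0$ and $e$ is centred. Lemma
\ref{km}(a) with $\sigma=h$ now gives
\begin{equation}\label{rrate}
\|e\|_k+\|r\|_k=O_P(h^{1-k}\eps_n),\qquad k=0,1,2 .
\end{equation}

\textbf{Step 2: the trimming and the regular part.} The last term of \eqref{three} does
not depend on $\theta$, and we discard it. The preliminary criterion is then uniformly
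within $O_P(\eps_n)$ of $L(\theta,J_B)$. By \eqref{quad},
$\theta_n-\theta_0=O_P(\eps_n^{1/2})$. It follows that $\sup|\hat q-q|=O_P(\eps_n^{1/2})$. As
in Proposition \ref{consist}, $\PP(\hat J_0\in\mathcal J)\to1$, and now
\[
\int|\hat J_0-J_0|\,dF=O_P(\eps_n^{1/2}).
\]
The same holds if $\hat q$ is computed from the observations with $Y_i\in A$ only, as the
notation of BL may suggest, because this event is independent of $X$.

Steps 1 and 2 of Section \ref{sec:main} use only the rates and the normalization of the
density estimator. So \eqref{hess} and \eqref{linear} hold for the criterion built on
$\check f$. The score vanishes for $|x_1|>1/4$ and for $y\notin A$. Hence $w=w_*=s$ with
probability tending to one, and the second integral in \eqref{linear} is zero. The
gradient of this criterion at $\theta_0$ is therefore $\int s\,d\hat F+o_P(n^{-1/2})$.

\medskip
\textbf{Step 3: the contribution of $r$.} By \eqref{rrate}, $r$ adds $o_P(1)$ to the
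Hessian. To the gradient at $\theta_0$ it adds
\[
R_n=\int\hat J_0\ind_A\,(\partial_\beta r+x_2\partial_ur)\,d\hat F .
\]
By Lemma \ref{km}(c) and \eqref{rrate}, replacing $\hat F$ by $F$ costs $o_P(n^{-1/2})$.
Replacing $\hat J_0$ by $J_0$ then costs $O_P(\eps_n^{3/2})=o_P(n^{-1/2})$. The term in $x_2$
now integrates to zero. Since $q_\theta(u)=\{q(u-\beta)+q(u+\beta)\}/2$, we have
$\partial_\beta p=0$ at $\theta_0$, and so $\partial_\beta\check p=O_P(h^{-1}\eps_n)$ there.
Consequently
\[
\partial_\beta r=\frac{\partial_\beta e}{\hat p^\circ}-\frac{e\,\partial_\beta\check p}{\check p\,\hat p^\circ}
=\frac{\partial_\beta e}{p}+O_P(\eps_n^2),
\]
and, up to $o_P(n^{-1/2})$,
\[
R_n=\int_{-1}^1\partial_\beta e\,du=\frac1n\sum_{i=1}^n\xi_{in},\qquad
\xi_{in}=X_{i2}\,\rho_h(Y_i)\{K_h(-1-X_{i1})-K_h(1-X_{i1})\}.
\]
The $\xi_{in}$ are i.i.d., centred and bounded by $O(h^{-1})=o(n^{1/2})$, and
$\xi_{in}s(X_i,Y_i)=0$. Moreover
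\[
E\xi_{1n}^2\longrightarrow\gamma=\frac{4c}{3}\int K^2\int_0^1\rho^2,
\]
which is positive by \eqref{log2}. By Lindeberg's theorem, $n^{1/2}$ times the gradient of
the full criterion at $\theta_0$ converges to $\mathcal N(0,V+\gamma)$. The Hessian still
converges to $-V$, so the argument that proved Theorem \ref{thm} gives
$n^{1/2}\hat\beta^\circ\Longrightarrow\mathcal N(0,(V+\gamma)/V^2)$. \qed

\begin{thebibliography}{99}\small

\bibitem[Andrews(1994)]{Andrews}
Andrews, D.W.K. (1994). Asymptotics for semiparametric econometric models via stochastic
equicontinuity. \emph{Econometrica} 62, 43--72.

\bibitem[Bouaziz and Lopez(2010)]{BL}
Bouaziz, O. and Lopez, O. (2010). Conditional density estimation in a censored
single-index regression model. \emph{Bernoulli} 16, 514--542. arXiv:0807.3899.

\bibitem[Delecroix et~al.(2003)]{DHH}
Delecroix, M., H\"ardle, W. and Hristache, M. (2003). Efficient estimation in conditional
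single-index regression. \emph{J. Multivariate Anal.} 86, 213--226.

\bibitem[Delecroix et~al.(2006)]{DHP}
Delecroix, M., Hristache, M. and Patilea, V. (2006). On semiparametric M-estimation in
single-index regression. \emph{J. Statist. Plann. Inference} 136, 730--769.

\bibitem[Dominitz and Sherman(2005)]{DS}
Dominitz, J. and Sherman, R.P. (2005). Some convergence theory for iterative estimation
procedures with an application to semiparametric estimation. \emph{Econometric Theory}
21, 838--863.

\bibitem[Dudley(1969)]{Dudley}
Dudley, R.M. (1969). The speed of mean Glivenko-Cantelli convergence. \emph{Ann. Math.
Statist.} 40, 40--50.

\bibitem[Einmahl and Mason(2005)]{EM}
Einmahl, U. and Mason, D.M. (2005). Uniform in bandwidth consistency of kernel-type
function estimators. \emph{Ann. Statist.} 33, 1380--1403.

\bibitem[Ghosal et~al.(2000)]{GSV}
Ghosal, S., Sen, A. and van der Vaart, A.W. (2000). Testing monotonicity of regression.
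\emph{Ann. Statist.} 28, 1054--1082.

\bibitem[Gill(1983)]{Gill}
Gill, R.D. (1983). Large sample behaviour of the product-limit estimator on the whole
line. \emph{Ann. Statist.} 11, 49--58.

\bibitem[Lopez(2009)]{Lopez09}
Lopez, O. (2009). Single-index regression models with right-censored responses.
\emph{J. Statist. Plann. Inference} 139, 1082--1097.

\bibitem[Lopez et~al.(2013)]{LPV}
Lopez, O., Patilea, V. and Van Keilegom, I. (2013). Single index regression models in the
presence of censoring depending on the covariates. \emph{Bernoulli} 19, 721--747.

\bibitem[Ma and Zhu(2012)]{MaZhu}
Ma, Y. and Zhu, L. (2012). A semiparametric approach to dimension reduction.
\emph{J. Amer. Statist. Assoc.} 107, 168--179.

\bibitem[Newey(1994)]{Newey}
Newey, W.K. (1994). The asymptotic variance of semiparametric estimators.
\emph{Econometrica} 62, 1349--1382.

\bibitem[Nolan and Pollard(1987)]{NP}
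Nolan, D. and Pollard, D. (1987). U-processes: rates of convergence. \emph{Ann. Statist.}
15, 780--799.

\bibitem[Pakes and Pollard(1989)]{PP}
Pakes, A. and Pollard, D. (1989). Simulation and the asymptotics of optimization
estimators. \emph{Econometrica} 57, 1027--1057.

\bibitem[Satten and Datta(2001)]{SD}
Satten, G.A. and Datta, S. (2001). The Kaplan-Meier estimator as an
inverse-probability-of-censoring weighted average. \emph{Amer. Statist.} 55, 207--210.

\bibitem[Sherman(1994)]{Sherman}
Sherman, R.P. (1994). U-processes in the analysis of a generalized semiparametric
regression estimator. \emph{Econometric Theory} 10, 372--395.

\bibitem[Strzalkowska-Kominiak and Cao(2013)]{SC}
Strzalkowska-Kominiak, E. and Cao, R. (2013). Maximum likelihood estimation for
conditional distribution single-index models under censoring. \emph{J. Multivariate
Anal.} 114, 74--98.

\bibitem[Stute(1993)]{Stute93}
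Stute, W. (1993). Consistent estimation under random censorship when covariables are
present. \emph{J. Multivariate Anal.} 45, 89--103.

\bibitem[van der Vaart and Wellner(1996)]{VW}
van der Vaart, A.W. and Wellner, J.A. (1996). \emph{Weak Convergence and Empirical
Processes}. Springer, New York.

\bibitem[Zhao et~al.(2017)]{ZML}
Zhao, G., Ma, Y. and Lu, W. (2017). Efficient estimation for dimension reduction with
censored data. arXiv:1710.05377.

\end{thebibliography}
\end{document}
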